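\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\je}{\langle\eta\rangle}
\DeclareMathOperator{\dv}{div}

\title[The Kazdan--Warner equation in higher dimensions]{Uniqueness and large solutions for the sign-changing Kazdan--Warner equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed manifold of dimension $n\ge3$, let $\alpha$ be a function with positive mean, and let $f\ge0$ vanish non-degenerately along a union of submanifolds. We study the equation
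$$\Delta_g u+(\la^2-f)e^u+\alpha=0,$$
which prescribes the Chern scalar curvature in a balanced conformal class. On surfaces, a theorem of Ding and Liu gives two solutions for every small $\la>0$. We prove that for $n\ge3$ the solution is unique for all small $\la$ if and only if every component of $\{f=0\}$ has codimension at least three. Along components of codimension one or two we construct blowing-up solutions, for $\la$ outside a set of density zero at the origin. No symmetry or minimality of these submanifolds is required.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, and write $\Delta=\Delta_g$. This paper concerns the number of classical solutions of the {\em Kazdan--Warner equation}
\begin{equation}\label{KW}
\Delta u+Ke^u+\alpha=0\quad\mbox{in }M,
\end{equation}
where $K$ and $\alpha$ are smooth and $\int_M\alpha>0$.

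For $n=2$ this is the problem of prescribing the Gauss curvature on a surface of negative Euler characteristic. In higher dimensions it arises in Hermitian geometry \cite{ACS}. If $\omega$ is a Hermitian metric in complex dimension $d$, with Chern scalar curvature $s_\omega$, then $e^u\omega$ has Chern scalar curvature
$$e^{-u}\big(s_\omega-d\operatorname{tr}_\omega i\partial\bar\partial u\big).$$
When $\omega$ is balanced, for instance K\"ahler, $\operatorname{tr}_\omega i\partial\bar\partial$ is a constant multiple of the Laplace--Beltrami operator. Prescribing this curvature is then problem \eqref{KW} with $\alpha=-s_\omega$, and our assumption on $\alpha$ says that the Gauduchon degree is negative.

Kazdan and Warner \cite{KW} showed, in every dimension, that \eqref{KW} is solvable if $K\le0$ and $K\not\equiv0$. The solution is then unique by the maximum principle. To see what happens as $K$ begins to change sign, we fix a smooth function $f\not\equiv0$ with $\min_Mf=0$ and consider
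\begin{equation}\label{EQ}
S(u):=\Delta u+(\la^2-f)e^u+\alpha=0\quad\mbox{in }M.
\end{equation}
By the implicit function theorem, the solution at $\la=0$ continues to a smooth family of solutions $\underline u_\la$ for small $\la$.

On surfaces this family is never alone. Ding and Liu \cite{DL} found a threshold below which \eqref{EQ} has at least two solutions for each $\la>0$, and above which it has none. Borer, Galimberti and Struwe \cite{BGS} analyzed the blow-up of the second solution as $\la\to0$. Del Pino and Rom\'an \cite{DR} constructed solutions that bubble at any given set of non-degenerate zeros of $f$.

For $n\ge3$ the nonlinearity is supercritical, and the mountain pass argument of \cite{DL} is not available. Yu \cite{Y1,Y2,Y3} extended the existence of a threshold to Hermitian manifolds and studied solvability at the threshold. To our knowledge, it has remained open whether the multiplicity statement extends as well. (The Riemannian scalar curvature equation, which has critical growth, is a different problem; see \cite{MZ,PR}.)

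We show that the answer depends on the size of the zero set of $f$. Let us call a component of $\{f=0\}$ {\em non-degenerate} if it is a closed submanifold and $D^2f$ is positive definite on its normal bundle. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge3$ and assume that all components of $\{f=0\}$ are non-degenerate. Then problem \eqref{EQ} has exactly one solution for all sufficiently small $\la>0$ if and only if every component has codimension at least three.
\end{theorem}

In particular, the multiplicity theorem of Ding and Liu fails on every manifold of dimension $n\ge3$, for every Morse function $f$ with minimum zero. The ``only if'' part follows from a more precise statement.

\begin{theorem}\label{large}
Let $n\ge3$, $k\in\{1,2\}$, and let $Z$ be a non-empty finite union of non-degenerate components of $\{f=0\}$ of codimension $k$. For every $N\ge2$ there is a set $\Lambda\subset(0,1)$ with
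$$|(0,t)\setminus\Lambda|=O(t^N)\quad\mbox{as }t\to0,$$
and there are solutions $u_\la$ of \eqref{EQ}, $\la\in\Lambda$, which stay bounded on compact subsets of $M\setminus Z$ as $\la\to0$ and satisfy
\begin{equation}\label{height}
u_\la=4\log\frac1\la+2(k-1)\log\log\frac1\la+O(1)\quad\mbox{on }Z.
\end{equation}
If $k=2$, then $\la^2e^{u_\la}\rightharpoonup8\pi\,\mathcal H^{n-2}|_Z$ in the sense of measures.
\end{theorem}

Thus $m$ such components give at least $2^m$ solutions, counting $\underline u_\la$, for most small $\la$. We do not know whether large solutions also exist for the excluded values of $\la$. In geometric terms, Theorem \ref{main} singles out divisors.

\begin{cor}
Let $(X,\omega)$ be a compact connected balanced manifold of complex dimension at least two, with $\int_Xs_\omega<0$. Let $\varsigma$ be a holomorphic section of a Hermitian vector bundle $E$, transverse to the zero section and vanishing somewhere. Then $\la^2-|\varsigma|^2$ is the Chern scalar curvature of exactly one metric conformal to $\omega$, for all small $\la$, if and only if $\operatorname{rank}E\ge2$.
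\end{cor}

Our uniqueness proof uses a Pohozaev identity, as Schaaf \cite{S} did for supercritical Dirichlet problems. Here the multiplier has to change sign together with $\la^2-f$. For Theorem \ref{large} with $k=2$ we attach a planar bubble, in each normal plane, to a nonlinear Green's function. The singular profile of that function and the scale $\la/|\log\la|$ of the bubble are those found on surfaces in \cite{DR}. The negative eigenvalue of the bubble resonates with oscillations along $Z$. We deal with this by the method of Malchiodi and Montenegro \cite{MM} (see also \cite{MaM}): we solve the equation to arbitrary order, and then choose $\la$ so that the linearized operator has a spectral gap.

Uniqueness is proved in Section \ref{s2}. Sections \ref{s3}--\ref{s7} prove Theorem \ref{large} for $k=2$, and Section \ref{s8} treats the simpler case $k=1$. Throughout, $\chi$ is a smooth function with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

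\section{Uniqueness in codimension at least three}\label{s2}

In this section we prove the ``if'' part of Theorem \ref{main}. Let $u$ be any solution of \eqref{EQ}. The function $w=u-\underline u_\la$ solves
\begin{equation}\label{diff}
-\Delta w=W(e^w-1),\qquad W=(\la^2-f)e^{\underline u_\la}.
\end{equation}
We shall show that $w=0$ if $\la$ is small. The argument involves a small number $\nu>0$. The constants $c,C>0$ do not depend on $\nu$, $\la$ or $u$.

\medskip
STEP 1. Let $\bar\alpha>0$ be the mean of $\alpha$, and let $\Delta\varphi+\alpha=\bar\alpha$. At a minimum point of $u-\varphi$ the equation gives $\bar\alpha\le fe^u$. Hence $w\ge-C$ on $M$, and
\begin{equation}\label{low}
w(e^w-1)\ge cw^2.
\end{equation}

Let $r$ be the distance to $\{f=0\}$ and $X=\chi(r/r_0)\,r\nabla r$. Near a component of codimension $k\ge3$, $\nabla X$ is the normal projection up to $O(r)$, and $\dv X=k+O(r)$. So for a small fixed $r_0$,
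\begin{equation}\label{X}
\tfrac12(\dv X)|\nabla w|^2-\nabla X(\nabla w,\nabla w)\ge\tfrac14|\nabla w|^2,\qquad X\cdot\nabla f\ge f
\end{equation}
in $\{r\le r_0\}$. We set
$$\rho^2=f+\la^2,\qquad p=\Big(\frac{\rho^2}{2\la^2}\Big)^\nu,\qquad b=\nu(p-1),\qquad q=-bW.$$
Since $b$ has the sign of $f-\la^2$, we have $q\ge0$. Testing \eqref{diff} against $X\cdot\nabla w-bw$ yields
\begin{multline}\label{poh}
\int_M\Big[(\tfrac12\dv X+b)|\nabla w|^2-\nabla X(\nabla w,\nabla w)\Big]+\int_Mq\,w(e^w-1)\\
=-\int_Mw\nabla b\cdot\nabla w+\int_M\dv(WX)(e^w-1-w).
\end{multline}

STEP 2. Let
$$D=\int_Mp|\nabla w|^2+\int_{\{r\ge r_0\}}pw^2.$$
All normal spaces have dimension at least three. The inequalities of Hardy and Poincar\'e therefore give
$$\int_M\frac{\phi^2}{r^2}\le C\int_M|\nabla\phi|^2+C\int_{\{r\ge r_0\}}\phi^2.$$
We apply this to $\phi=\sqrt p\,w$. Since $\rho\ge cr$ and $|\nabla p|\le C\nu p/\rho$, we obtain for small $\nu$
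\begin{equation}\label{hardy}
\int_M\frac{pw^2}{\rho^2}\le CD,\qquad\Big|\int_Mw\nabla b\cdot\nabla w\Big|\le C\nu^2D.
\end{equation}

STEP 3. We have
$$\dv(WX)=e^{\underline u_\la}\big(-X\cdot\nabla f+O(|\la^2-f|)\big).$$
By \eqref{X}, this is non-positive where $|f-\la^2|\le\theta\la^2$, for a small fixed $\theta$. Elsewhere it is at most $C\rho^2$, while $q\ge c_\nu\rho^2$. For every $\delta>0$ and all real $w$,
$$0\le e^w-1-w\le\delta\,w(e^w-1)+C_\delta w^2.$$
Using $\rho^4\le C\la^{2\nu}p$ and \eqref{hardy}, we bound the last integral in \eqref{poh} by
$$\frac12\int_Mq\,w(e^w-1)+C_\nu\int_M\rho^2w^2\le\frac12\int_Mq\,w(e^w-1)+C_\nu\la^{2\nu}D.$$
For fixed $\nu$, we have $p\to\infty$ uniformly on $\{r\ge r_0\}$ as $\la\to0$. Together with \eqref{X}, this shows that the first integrand in \eqref{poh} is at least $\frac\nu2p|\nabla w|^2$ on all of $M$. It also gives $q\ge c\nu p$ on $\{r\ge r_0\}$. In view of \eqref{low},
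$$c\nu D\le(C\nu^2+C_\nu\la^{2\nu})D.$$
Choosing first $\nu$ and then $\la$ small, we get $D=0$, and so $w=0$. \qed

\section{A nonlinear Green's function with pole along $Z$}\label{s3}

From now until the end of Section \ref{s7}, $Z$ has codimension two. Fix a small $r_0$. Let $r\le1/2$ be a function which equals the distance to $Z$ where that distance is at most $2r_0$, is larger than $2r_0$ elsewhere, and is smooth off $Z$. We use Fermi coordinates $(y,x)$, where $y\in Z$ and $x\in\R^2$ is a normal vector written in a local orthonormal frame. Then
\begin{equation}\label{fermi}
f=A_y(x)+O(r^3),\qquad\Delta=\Delta_x+\mathcal D.
\end{equation}
Here $A_y$ is a positive definite quadratic form. The second order operator $\mathcal D$ has smooth coefficients, and those of $\partial_x^2$ vanish at $x=0$.

We work on one interval $I=[\la_0/2,\la_0]$ of values of $\la$ at a time, with $\la_0$ small. We set
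$$L=\log\frac1{\la_0},\quad r_1=\la_0L^2,\quad\rho=(r^2+\la_0^2)^{1/2},\quad\Omega=\{r>r_1\},\quad\Gamma=\partial\Omega.$$
Constants are independent of $\la_0$, the symbol $\asymp$ means comparability up to constants, and $o(1)$ refers to $\la_0\to0$.

Powers of $L$ will mostly be harmless. We write $\phi=\OO(\la^a)$ if
$$|Y_1\cdots Y_j\phi|\le\la^aL^{C_j}\quad\mbox{for all }j\ge0,$$
where each $Y_i$ is one of $\la\partial_\la$, $\partial_y$, $\rho\partial_x$, or a coordinate derivative away from $Z$. This notion does not depend on the frame. For such a $\phi$ we have, near $Z$,
\begin{equation}\label{gain}
\rho^2\mathcal D\phi=\rho\,\OO(\la^a).
\end{equation}

We need two comparison functions. Put $t=\log(1/r)$, $t_1=\log(1/r_1)$, $\varpi=(rt)^{-2}$ and $\Phi_0=4t-2\log t$. Then $\Delta\Phi_0=2\varpi+O(1/r)$ near $Z$, and $\int_{M\setminus Z}\Delta\Phi_0=8\pi|Z|$. Let $\chi_*$ be a cut-off function equal to $1$ near $Z$, with sufficiently small support. The smooth function $(1-\chi_*)(\Delta\Phi_0+\alpha)$ then has a positive mean $c$. Adding a smooth function to $\Phi_0$, we obtain $\Phi$ with
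$$\Delta\Phi+\alpha=\chi_*(\Delta\Phi_0+\alpha)+c\asymp\varpi\quad\mbox{in }M\setminus Z.$$
Note that $fe^\Phi\le C\varpi$ everywhere, and $fe^\Phi\ge c\varpi$ for $r\le r_0$.

Next, fix a smooth $\psi\ge1$ with $\Delta\psi\le-2$ on $\{r\ge r_0\}$, and put $\Psi=\psi+t/t_1$. In $\Omega$ we have $1\le\Psi\le C$ and $|\Delta\Psi|\le C\varpi$. Moreover $\Delta\Psi\le-1$ for $r\ge r_0$, and
\begin{equation}\label{flux}
-r\partial_r\Phi=4-\frac2{t_1}+O(r_1),\qquad-r\partial_r\Psi=\frac1{t_1}+O(r_1)\quad\mbox{on }\Gamma.
\end{equation}

\begin{lemma}\label{outlin}
Let $q\ge cfe^\Phi$ and $|\gamma|\le L^{-3/2}$. The problem
$$\Delta\phi-q\phi=h\ \mbox{ in }\Omega,\qquad r\partial_r\phi-\gamma\phi=h_0\ \mbox{ on }\Gamma$$
has a unique solution, and
\begin{equation}\label{star}
\|\phi\|_\infty\le C\big(\|h/\varpi\|_\infty+L\|h_0\|_\infty\big).
\end{equation}
If $r^2q$ and $\gamma$ are $\OO(1)$, and $r^2h$ and $h_0$ are $\OO(\la^a)$, then $\phi=\OO(\la^a)$.
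\end{lemma}

\begin{proof}
For a large constant $C'$, the positive function $\Psi+C'$ satisfies
$$(\Delta-q)(\Psi+C')\le-c\varpi,\qquad(-r\partial_r+\gamma)(\Psi+C')\ge\frac1{2L}.$$
The outer normal of $\Omega$ is $-\partial_r$. So the maximum principle gives \eqref{star}, and solvability follows from the Fredholm alternative.

Interior and boundary estimates on balls of radius $r/4$ now give $|r^j\nabla^j\phi|\le\la^aL^{C_j}$. Let $Y$ be either $\la\partial_\la$, or a field $\partial_{y_i}$ multiplied by $\chi(r/r_0)$ and by a cut-off function of $y$. Then $Y$ is tangent to $\Gamma$ and commutes with $r\partial_r$ there. The commutator $[r^2\Delta,Y]$ is an operator of order at most two in $r\nabla$, with coefficients $\OO(1)$. Hence $Y_1\cdots Y_j\phi$ solves a problem of the same form, whose data involve only $r\nabla$-derivatives of expressions with fewer than $j$ such fields applied to $\phi$. Since $\varpi^{-1}\le L^2r^2$ in $\Omega$, induction on $j$ finishes the proof.
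\end{proof}

Let $F=f-\la^2\chi(r/r_0)$, so that $f/2\le F\le f$ in $\Omega$.

\begin{lemma}\label{green}
There is a constant $C_*$, depending only on $(M,g,f,\alpha,Z)$, with the following property. Let $\beta$ be a function on $I\times\Gamma\times\R$ which is $\OO(1)$, together with all its derivatives in the last variable $u$, and suppose that
\begin{equation}\label{beta}
|\beta|+|\partial_u\beta|+|\la\partial_\la\beta|\le L^{-3/2}.
\end{equation}
Then for small $\la_0$ the problem
\begin{equation}\label{G}
\Delta G+\alpha=Fe^G\ \mbox{ in }\Omega,\qquad r\partial_rG+4=\beta(G)\ \mbox{ on }\Gamma
\end{equation}
has a solution with
$$|G-\Phi|\le C_*,\qquad|\la\partial_\la G|\le CL^{-1/2},\qquad G=\OO(1).$$
\end{lemma}

\begin{proof}
Let $m\ge3$ be a large constant. Then $\Phi-m$ is a subsolution, because $Fe^{\Phi-m}\le Ce^{-m}\varpi$. The function $\Phi+m\Psi$ is a supersolution. Indeed, $\Delta(\Phi+m\Psi)+\alpha$ is negative for $r\ge r_0$, and is at most $C(1+m)\varpi\le ce^m\varpi$ for $r\le r_0$. The boundary inequalities follow from \eqref{flux} and \eqref{beta}. Monotone iteration gives a solution between these two functions, which defines $C_*$.

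Applying \eqref{star} to a difference, we see that the solution is unique in the class $|G-\Phi|\le C_*+1$. By the implicit function theorem it is smooth in $\la$. The function $\la\partial_\la G$ solves the problem of Lemma \ref{outlin} with
$$q=Fe^G,\quad\gamma=\partial_u\beta,\quad h=-2\la^2\chi(r/r_0)e^G,\quad h_0=\la\partial_\la\beta.$$
Here $|h|/\varpi\le C\la^2/r^2\le CL^{-4}$, so \eqref{star} gives the second estimate.

Finally, $r^2\Delta G$ and the boundary values of $r\partial_rG$ are bounded. Bootstrapping on balls of radius $r/4$ gives $|r^j\nabla^jG|\le L^{C_j}$. The induction used in Lemma \ref{outlin}, applied to \eqref{G}, then yields $G=\OO(1)$.
\end{proof}

\section{The first approximation}\label{s4}

We begin with the profile in the normal planes. For $\eta\in\R^2$ let
$$\je=(1+|\eta|^2)^{1/2},\qquad\ell=1+\log\je,\qquad U=\log\frac8{\je^4},$$
so that $\Delta U+e^U=0$. A function is called even if it is invariant under $\eta\mapsto-\eta$.

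\begin{lemma}\label{profile}
There is $c_0>0$ such that, for $T\ge3$ and every quadratic form $B$ with $0<|B|\le c_0T^{-2}$, the equation
\begin{equation}\label{V}
\Delta V+(1-B(\eta))e^V=0\quad\mbox{in }\{|\eta|<e^T\}
\end{equation}
has an even solution $V_B=U+\varphi_B$. It depends smoothly and $O(2)$-equivariantly on $B$, and
\begin{equation}\label{Vest}
|\partial_B^i\nabla^j\varphi_B|\le C_{ij}|B|^{1-i}\ell^2\je^{-j}\quad\mbox{for }|\eta|\le e^{T-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the space of continuous even functions on $\R^2$ with finite norm $\sup|\varphi|/\ell^2$. The operator
$$\mathcal Nh(\eta)=\frac1{2\pi}\int_{\R^2}\log\frac{|\eta-\eta'|}{|\eta'|}\,h(\eta')\,d\eta'$$
satisfies $\Delta\mathcal Nh=h$, $\mathcal Nh(0)=0$ and $|\mathcal Nh|\le C\ell^2\sup\je^2|h|$. The map $\varphi\mapsto\mathcal N(e^U\varphi)$ is compact on $\mathcal X$, because the image of the unit ball is $O(\ell)$ and locally bounded in $C^1$.

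Suppose that $\varphi+\mathcal N(e^U\varphi)=0$. Then $\Delta\varphi+e^U\varphi=0$ and $\varphi(0)=0$. The regular solution of this equation in the Fourier mode $j\ge0$ is
$$|\eta|^j\,\frac{j+1+(j-1)|\eta|^2}{1+|\eta|^2}.$$
The mode $0$ is excluded by $\varphi(0)=0$, the mode $1$ by evenness, and the others by growth. So $\varphi=0$. It follows that $P=(1+\mathcal Ne^U)^{-1}\mathcal N$ is a bounded right inverse of $\Delta+e^U$, from even functions of size $\je^{-2}$ into $\mathcal X$.

We now solve
$$\varphi=P\Big[\mathbf 1_{\{|\eta|<e^T\}}\big(Be^{U+\varphi}-e^U(e^\varphi-1-\varphi)\big)\Big].$$
If $c_0$ is small, the right side is a contraction on a ball of radius $C|B|$ in $\mathcal X$, with Lipschitz constant $O(|B|T^2)$. This remains true for complex $B$ with $|B|<3c_0T^{-2}$, and the fixed point is holomorphic in $B$. Scaled interior estimates and Cauchy's inequalities give \eqref{Vest}. Equivariance follows from uniqueness of the fixed point.
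\end{proof}

For a parameter $s$ with $|s+2\log L|\le C_1$ we define
\begin{equation}\label{us}
\ve=\la e^{s/2},\qquad B=e^sA_y,\qquad u^s(y,x)=V_B(x/\ve)-2\log(\la\ve).
\end{equation}
The constant $C_1$ is chosen large in terms of $C_*$. We take $T=3\sigma L$, where $\sigma\in(0,1/4)$ is fixed so small that $|B|\le c_0T^{-2}$. Then $u^s$ is defined for $r\le2\la_0^{1-\sigma}$, and
\begin{gather}
\Delta_xu^s+(\la^2-A_y(x))e^{u^s}=0,\label{fib}\\
u^s=-4\log r+\log8+s-2\log(1+\ve^2/r^2)+\varphi_B(x/\ve).\label{tail}
\end{gather}

On $\Gamma$ we have $r/\ve\asymp L^3$. There the last two terms of \eqref{tail} are $O(L^{-2}\log^2L)$, and so are their derivatives under $\partial_s$, $r\partial_r$ and $\la\partial_\la$. Also $\Phi=-4\log r-2\log L+O(1)$ on $\Gamma$. Thus, at each point of $\Gamma$, the map $s\mapsto u^s$ has derivative $1+o(1)$, and its range contains $[\Phi-C_*-3,\Phi+C_*+3]$. We define $\beta$ by
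$$\beta(u^s)=r\partial_ru^s+4\quad\mbox{on }\Gamma,$$
and cut it off in $u$, leaving it unchanged for $|u-\Phi|\le C_*+1$. This $\beta$ satisfies the hypotheses of Lemma \ref{green}. Let $G$ be the corresponding solution.

We choose $s=s(\la,y)$ so that $G-u^s$ has mean zero on the circle $|x|=r_1$ over $y$, and denote the resulting function $u^s$ by $u^*$. By Lemma \ref{green}, \eqref{Vest} and \eqref{tail},
\begin{equation}\label{sest}
s=\OO(1),\qquad\la\partial_\la s=o(1),\qquad\ve\asymp\la/L,\qquad u^*=\OO(1).
\end{equation}
Moreover $|u^*-\Phi|\le C_*+o(1)$ on $\Gamma$, so $u^*$ and $G$ satisfy the same boundary condition. The next lemma will show that they agree up to a power of $\la$.

\begin{lemma}\label{neck}
Let $0<\mu\le\sigma$, and let $d=\OO(\la^a)$ on $\{r_1\le r\le\la_0^{1-\mu}\}$. Assume that
$$|r^2(\Delta_xd-qd)|\le\la^{a+\mu/2}L^C,\qquad r\partial_rd=\gamma d\ \mbox{ on }\Gamma,$$
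where $r^2q$ and $\gamma$ are uniformly $o(1)$. If $d$ has mean zero on each circle $|x|=r_1$, then
$$d=\OO(\la^{a+\mu/5})\quad\mbox{for }r_1\le r\le2\la_0^{1-\mu/2}.$$
\end{lemma}

\begin{proof}
Fix $(\la,y)$ and use the variable $\tau=\log(r/r_1)\in[0,\tau_2]$. Put
$$m=\sup_\tau e^{-\tau/2}\|d(\tau,\cdot)\|_{L^2(S^1)},\qquad\delta=o(1)m+\la^{a+\mu/2}L^C.$$
The angular mean $d_0$ satisfies $d_0(0)=0$, $|d_0'(0)|\le\delta$ and $|d_0''|\le\delta e^{\tau/2}$. Hence $|d_0|\le C\delta e^{\tau/2}$.

Where it is positive, the function $d_1=\|d-d_0\|_{L^2(S^1)}$ satisfies $d_1''-d_1\ge-\delta e^{\tau/2}$ and $d_1'(0)\ge-\delta$. By the maximum principle,
$$d_1\le4\delta(e^{\tau/2}+e^{-\tau})+\la^aL^C\frac{\cosh\tau}{\cosh\tau_2}.$$
Since $e^{-\tau_2/2}=\la_0^{\mu/2}L$, we find $m\le o(1)m+\la^{a+\mu/2}L^C$. Therefore $\|d(\tau,\cdot)\|_{L^2(S^1)}\le\la^{a+\mu/4}L^C$ in the stated region. We conclude by interpolating with the bounds $d=\OO(\la^a)$ on each dyadic annulus.
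\end{proof}

We apply this to $d=G-u^*$, with $a=0$ and $\mu=\sigma$. By \eqref{fermi}, \eqref{gain} and \eqref{fib}, we have $r^2(\Delta_xd-qd)=r\,\OO(1)$, where $q=(A_y-\la^2)(e^G-e^{u^*})/d$ satisfies $0\le r^2q\le CL^{-2}$. The coefficient $\gamma$ is a difference quotient of $\beta$. We obtain
\begin{equation}\label{match}
G-u^*=\OO(\la^{\sigma/5})\quad\mbox{for }r_1\le r\le2r_2,\qquad r_2:=\la_0^{1-\sigma/2}.
\end{equation}

With $\chi_1=\chi(r/r_1)$, our first approximation is
$$v_1=\chi_1u^*+(1-\chi_1)G.$$
We have $\rho^4e^{v_1}=\OO(1)$. Relations \eqref{fermi}, \eqref{gain}, \eqref{G}, \eqref{fib} and \eqref{match} then give
\begin{equation}\label{err1}
\rho^2S(v_1)=\OO(\la^{\sigma/5}).
\end{equation}

\section{The linearized operator and higher approximations}\label{s5}

Let $W_B=(1-B)e^{V_B}$, where $B$ is as in \eqref{us}. Both eigenvalues of $B$ are comparable to $L^{-2}$. The operator $-\Delta-e^U$ on $L^2(\R^2)$ has a simple lowest eigenvalue $-E_0<0$. We denote by $\xi_0$ its positive normalized eigenfunction.

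\begin{lemma}\label{planar}
{\rm(a)} On the disc $|\eta|\le e^{T-1}$, the operator $\Delta+W_B$ has an equivariant linear right inverse $P_B$ such that
$$\|\partial_B^jP_Bh\|\le L^{C_j}\|\je^2h\|,\qquad\mbox{where }\ \|\phi\|=\sup(|\phi|+\je|\nabla\phi|).$$

{\rm(b)} On a disc $|\eta|\le R$ with $R\asymp L^3$, the second Neumann eigenvalue of $-\Delta-W_B$ is at least $L^{-C}$. The first tends to $-E_0$. Its positive normalized eigenfunction $\xi$ tends to $\xi_0$ in $L^2$, and $\int e^{c|\eta|}(\xi^2+|\nabla\xi|^2)\le C$.
\end{lemma}

\begin{proof}
We rotate so that $B=b_1\eta_1^2+b_2\eta_2^2$. Then $V_B$ is even in each variable. After decreasing $c_0$, \eqref{Vest} gives $-\partial_1V_B\asymp\eta_1\je^{-2}$ for $\eta_1>0$. Differentiating \eqref{V}, we find $(\Delta+W_B)\partial_1V_B=2b_1\eta_1e^{V_B}$. For $p\in\{1/2,1\}$ the function
$$\Theta_p=\eta_1\je^{-p}-\frac{\partial_1V_B}{2b_1}$$
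is therefore positive for $\eta_1>0$, and satisfies there
\begin{equation}\label{theta}
-(\Delta+W_B)\Theta_p\ge-\Delta(\eta_1\je^{-p})\ge c\,\eta_1\je^{-p-2}.
\end{equation}
The same holds with the two variables exchanged. Every function is the sum of an even part, a part that is odd in $\eta_1$ and even in $\eta_2$, and a part with the opposite parities. We treat these parts separately.

(a) We have $|W_B-e^U|\le C|B|\je^{-2}$, and $|B|T^2$ is small. So for even $h$ the equation
$$\phi=P\big[\mathbf 1_{\{|\eta|\le e^{T-1}\}}(h-(W_B-e^U)\phi)\big]$$
is solved by a Neumann series in $\mathcal X$. If $h$ is odd in $\eta_1$, then $|h|\le C\|\je^2h\|\,|\eta_1|\je^{-3}$. We solve the Dirichlet problem on the half-disc with the barrier $\Theta_1\le CL^2$, and reflect. Scaled gradient estimates complete the case $j=0$. The general case follows from $\partial_BP_B=-P_B(\partial_BW_B)P_B$.

(b) Let $Q_B(\phi)=\int(|\nabla\phi|^2-W_B\phi^2)$ over the disc. On the half-circle $|\eta|=R$, $\eta_1>0$, the radial derivative of $\Theta_{1/2}$ is at least $\eta_1(cR^{-3/2}-CL^2R^{-3})>0$. If $\phi$ is odd in $\eta_1$, we multiply \eqref{theta} by $\phi^2/\Theta_{1/2}$ and integrate by parts. This gives $Q_B(\phi)\ge L^{-C}\int\phi^2$.

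Now let $\phi$ be even with $\int e^U\phi=0$. We first note that
$$Q_0(\phi):=\int(|\nabla\phi|^2-e^U\phi^2)\ge0.$$
For the Fourier modes $j\ge2$ this follows from $|\eta|^2e^U\le2$. For the radial mode, use the variable $z=(|\eta|^2-1)/(|\eta|^2+1)\in[-1,z_0]$. The assertion becomes $\int(1-z^2)\phi_z^2\,dz\ge2\int\phi^2dz$ when $\int\phi\,dz=0$. It holds because $1-z^2\ge(1+z)(z_0-z)$, and the Legendre operator of $[-1,z_0]$ has first non-zero eigenvalue $2$.

We claim that $Q_B(\phi)\ge|B|\int\je^{-3}\phi^2$ for these $\phi$, once $L$ is large. By \eqref{Vest},
$$Q_B(\phi)\ge Q_0(\phi)+|B|\int(c\je^{-2}-C\je^{-3})\phi^2.$$
If the claim fails along a sequence normalized by $\int\je^{-3}\phi^2=1$, then $Q_0(\phi)\to0$ and $\int\je^{-2}\phi^2\le C$. A subsequence has a non-zero even limit on $\R^2$, with finite Dirichlet energy, $\int e^U\phi=0$ and $Q_0(\phi)\le0$. Under stereographic projection this limit is a first spherical harmonic, hence a multiple of $z$. This is impossible, since $\int_{\R^2}\je^{-2}z^2=\infty$.

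The bound on the second eigenvalue follows from the min-max principle. Since $W_B\to e^U$ uniformly, the first eigenvalue is at most $-E_0+o(1)$. Testing its equation against $e^{c|\eta|}\xi$, with $c$ small, gives the exponential bound. The convergence statements then follow by compactness.
\end{proof}

Let $\LL=\Delta+(\la^2-f)e^{v_1}$, and
$$W^*=(\la^2-A_y(x))e^{u^*}=\ve^{-2}W_B(x/\ve).$$
By \eqref{gain} and \eqref{match}, every $\phi=\OO(\la^a)$ satisfies
\begin{equation}\label{model}
\rho^2\big(\LL\phi-(\Delta_x+W^*)\phi\big)=\OO(\la^{a+\sigma/5})\quad\mbox{for }r\le2r_2.
\end{equation}
In $\Omega$ the same is true with $\Delta-Fe^G$ in place of $\LL$. We fix $\kappa=\sigma/20$.

\begin{prop}\label{param}
If $\rho^2h=\OO(\la^a)$, there is $\phi=\OO(\la^a)$ with
$$\rho^2(\LL\phi-h)=\OO(\la^{a+\kappa}).$$
\end{prop}

\begin{proof}
In each normal plane we use $P_B$ to solve $(\Delta_x+W^*)\tilde\phi=\chi(r/r_2)h$, and we set $\phi_1=\chi(r/r_2)\tilde\phi$. With $\eta=x/\ve$ we have $c\ve\je\le\rho\le CL\ve\je$. So Lemma \ref{planar}(a) and interior estimates give $\phi_1=\OO(\la^a)$. By \eqref{model}, $h-\LL\phi_1$ differs from
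$$h_2=(1-\chi(2r/r_2))(h-\LL\phi_1)$$
by $\rho^{-2}\OO(\la^{a+\sigma/5})$. Note that $\rho^2h_2=\OO(\la^a)$, and that $h_2=0$ for $r\le r_2/2$.

Let $z=\partial_su^s$, evaluated at $s=s(\la,y)$. Then $z=\OO(1)$ and $(\Delta_x+W^*)z=0$. On $\Gamma$, \eqref{tail} shows that $z=1+o(1)$ and that $\gamma=r\partial_rz/z$ satisfies $|\gamma|\le L^{-3/2}$. Lemma \ref{outlin} provides $\phi_2=\OO(\la^a)$ with
$$\Delta\phi_2-Fe^G\phi_2=h_2\ \mbox{ in }\Omega,\qquad r\partial_r\phi_2=\gamma\phi_2\ \mbox{ on }\Gamma.$$
Choose $\zeta(\la,y)=\OO(\la^a)$ so that $d=\phi_2-\zeta z$ has mean zero on each circle $|x|=r_1$. By \eqref{model}, Lemma \ref{neck} applies with $q=-W^*$ and $\mu=\sigma/4$. Hence $d=\OO(\la^{a+\kappa})$ for $r_1\le r\le2r_1$. Using \eqref{model} once more, we see that
$$\phi=\phi_1+\chi_1\zeta z+(1-\chi_1)\phi_2$$
has the required property.
\end{proof}

\begin{prop}\label{higher}
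For every $J\ge1$ there is a function $v_J$ with
$$v_J-v_1=\OO(\la^\kappa),\qquad\rho^2S(v_J)=\OO(\la^{J\kappa}).$$
\end{prop}

\begin{proof}
The case $J=1$ is \eqref{err1}. Given $v_J$, take $\phi$ from Proposition \ref{param} with $h=-S(v_J)$. Then
$$S(v_J+\phi)=S(v_J)+\LL\phi+(\la^2-f)e^{v_1}\big[e^{v_J-v_1}(e^\phi-1)-\phi\big].$$
The bracket is $\OO(\la^{(J+1)\kappa})$, and its coefficient is $\rho^{-2}\OO(1)$. So we may take $v_{J+1}=v_J+\phi$.
\end{proof}

\section{The resonant values of $\la$}\label{s6}

Fix $J$, and let $W=(\la^2-f)e^{v_J}$ and $H_\la=-\Delta-W$. We show that the eigenvalues of $H_\la$ cross zero at a definite speed. Write $\mathcal C=\{r\le r_1\}$. By construction $\rho^2W=\OO(1)$, and
\begin{equation}\label{W}
\begin{gathered}
W=W^*+\la^{-2}\OO(\la^\kappa)\ \mbox{ in }\mathcal C,\\
-W\ge L^{-C}\rho^{-2}\ \mbox{ for }r_1\le r\le r_0,\qquad-W\ge-C\la^2\ \mbox{ for }r\ge r_0.
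\end{gathered}
\end{equation}

\begin{lemma}\label{speed}
Let $\la_0$ be small and $\la\in I$. If $H_\la\phi=\mu\phi$ with $\|\phi\|_{L^2}=1$ and $|\mu|\le\la_0$, then
$$-\int_M(\partial_\la W)\phi^2\ge1.$$
\end{lemma}

\begin{proof}
Let $Q$ be the bilinear form of $H_\la$, and set
$$\|\psi\|_*^2=\int_M(|\nabla\psi|^2+\rho^{-2}\psi^2),\qquad m^2=\la^{-2}\int_{\mathcal C}\phi^2.$$

STEP 1. In $\mathcal C$ we may replace $W$ by $W^*$, and $g$ by the natural metric of the normal bundle. This changes $Q(\psi_1,\psi_2)$ by at most $\la^\kappa L^C\|\psi_1\|_*\|\psi_2\|_*$. For the bundle metric, $|\nabla\psi|^2=|\nabla^h\psi|^2+|\nabla_x\psi|^2$, and the horizontal gradient $\nabla^h$ commutes with integration over the fibres.

Let $\xi(y,\cdot)$ be the positive first Neumann eigenfunction of $-\Delta_x-W^*$ on $|x|\le r_1$, normalized in $L^2(dx)$. By the spectral gap in Lemma \ref{planar}(b), $\|\nabla^h\xi\|_{L^2(dx)}\le L^C$. The same lemma, \eqref{W} and Poincar\'e's inequality on $M$ give
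\begin{equation}\label{coer}
Q(\psi,\psi)\ge L^{-C}\|\psi\|_*^2\quad\mbox{if }\int_{|x|\le r_1}\psi\xi\,dx=0\mbox{ for all }y.
\end{equation}
Without orthogonality, \eqref{W} still gives $Q(\phi,\phi)+L^Cm^2\ge L^{-C}\|\phi\|_*^2$. Since $Q(\phi,\phi)=\mu\le C\la\|\phi\|_*^2$, we deduce that
\begin{equation}\label{mass}
c\le\|\phi\|_*\le L^Cm.
\end{equation}

STEP 2. Put $\tilde\xi=\chi(2r/r_1)\xi$. On each fibre, $\tilde\xi-\xi$ is $O(e^{-cL^2})$ in $H^1$, which is smaller than any power of $\la$. We decompose
$$\phi=\zeta(y)\tilde\xi+\phi^\perp,\qquad\zeta=\frac{\int\phi\xi\,dx}{\int\tilde\xi\xi\,dx},$$
so that $\int\phi^\perp\xi\,dx=0$. From this formula,
$$\la^{-1}\|\zeta\|_{L^2(Z)}+\|\nabla\zeta\|_{L^2(Z)}+\|\zeta\tilde\xi\|_*\le L^C\|\phi\|_*.$$

Let us estimate $Q(\zeta\tilde\xi,\phi^\perp)$, up to the errors just described. The terms with $\nabla_x$ and $W^*$ cancel by orthogonality. Differentiating the orthogonality relation gives $\int\xi\nabla^h\phi^\perp dx=-\int\phi^\perp\nabla^h\xi\,dx$. The horizontal terms are therefore bounded by
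$$L^C\big(\|\nabla\zeta\|_{L^2}\|\phi^\perp\|_{L^2(\mathcal C)}+\|\zeta\|_{L^2}\|\nabla\phi^\perp\|_{L^2}\big)\le\la L^C\|\phi\|_*\|\phi^\perp\|_*.$$
Thus $|Q(\zeta\tilde\xi,\phi^\perp)|\le\la^\kappa L^C\|\phi\|_*\|\phi^\perp\|_*$. We test the eigenvalue equation against $\phi^\perp$, and use \eqref{coer} and \eqref{mass}, to obtain
\begin{equation}\label{perp}
\|\phi^\perp\|_*\le\la^\kappa L^Cm,\qquad\|\zeta\|_{L^2(Z)}=(1+o(1))\la m.
\end{equation}

STEP 3. By \eqref{sest}, $\la\partial_\la\log\ve=1+o(1)$. Hence, uniformly in $\mathcal C$ and with $\eta=x/\ve$,
$$-\la\partial_\la W=\ve^{-2}\big(2e^U+\eta\cdot\nabla e^U+o(1)\big).$$
The lowest eigenvalue of $-\Delta_x-\ve^{-2}e^{U(x/\ve)}$ on $\R^2$ is $-E_0\ve^{-2}$. Differentiating it in $\ve$ shows that
$$\int_{\R^2}(2e^U+\eta\cdot\nabla e^U)\xi_0^2=2E_0.$$
Since $|\la\partial_\la W|\le L^C\rho^{-2}$ on $M$, \eqref{perp} now gives
$$-\int_M(\la\partial_\la W)\phi^2=\int_Z(2E_0+o(1))\frac{\zeta^2}{\ve^2}+O(\la^\kappa L^Cm^2)\ge cm^2.$$
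By \eqref{mass} the right side is at least $L^{-C}$, which exceeds $\la$.
\end{proof}

\begin{prop}\label{gap}
Let $p=N+2n+2$. For small $\la_0$, and all $\la\in I$ outside a set of measure at most $2\la_0^N$, the operator $H_\la$ is invertible and
$$\|H_\la^{-1}h\|_\infty\le\la^{-p}\|h\|_\infty.$$
\end{prop}

\begin{proof}
The ordered eigenvalues $\mu_j(\la)$ are Lipschitz functions. For almost every $\la$ we have $\mu_j'=-\int(\partial_\la W)\phi^2$, for some normalized eigenfunction $\phi$. By Lemma \ref{speed}, $\mu_j'\ge1$ almost everywhere on $\{|\mu_j|\le\la_0\}$. So, with $\theta=\la_0^{N+n+1}$, the set $\{|\mu_j|<\theta\}$ is an interval of length at most $2\theta$.

Since $|W|\le\la_0^{-2}L^C$, Weyl's law for $-\Delta$ shows that at most $\la_0^{-n-1}$ of these intervals are non-empty. Outside their union, $H_\la^{-1}$ has norm at most $1/\theta$ on $L^2$. Finally, local estimates on balls of radius $\la^2$ give
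$$\|\phi\|_\infty\le C(\la^{-n}\|\phi\|_{L^2}+\|H_\la\phi\|_\infty),$$
and the result follows.
\end{proof}

\section{Proof of Theorem \ref{large} in codimension two}\label{s7}

The exponent $p$ in Proposition \ref{gap} does not depend on $J$. We choose $J$ with $J\kappa\ge2p+8$. For small $\la$ we then have $\|S(v_J)\|_\infty\le\la^{2p+5}$ and $\|W\|_\infty\le\la^{-3}$. The function $v_J+\phi$ solves \eqref{EQ} if and only if
$$\phi=H_\la^{-1}\big(S(v_J)+W(e^\phi-1-\phi)\big).$$
For the values of $\la$ allowed by Proposition \ref{gap}, the right side maps the ball $\|\phi\|_\infty\le\la^{p+4}$ of $C(M)$ into itself, with Lipschitz constant $O(\la)$. Its fixed point yields a smooth solution $u_\la=v_1+o(1)$.

Let $\Lambda$ be the union of the allowed sets over $\la_0=2^{-j}$, for $j$ large. Then $|(0,t)\setminus\Lambda|=O(t^N)$.

In $\Omega$ we have $u_\la=\Phi+O(1)$. This proves boundedness away from $Z$, and also gives $\la^2\int_\Omega e^{u_\la}\le C\la^2r_1^{-2}\to0$. In $\mathcal C$,
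$$u_\la=U(x/\ve)-2\log(\la\ve)+o(1),\qquad\ve\asymp\la/L.$$
This gives \eqref{height}. Since $\int_{\R^2}e^U=8\pi$, it also gives the limit of $\la^2e^{u_\la}$. \qed

\section{Proof of Theorem \ref{large} in codimension one}\label{s8}

Now $x$ and $\eta$ are real variables, and $A_y(x)=a(y)x^2$. A single profile replaces the family $V_B$.

\begin{lemma}\label{oned}
The equation $V''+(1-\eta^2)e^V=0$ has an even solution on $\R$ with $e^V\asymp\je^{-4}$ and $|V^{(j)}|\le C_j\je^{-j}$ for $j\ge1$. With $W_0=(1-\eta^2)e^V$, the following hold.

{\rm(a)} If $|h|\le\je^{-2}$, the equation $\phi''+W_0\phi=h$ has a unique bounded solution, and $|\phi|\le C$.

{\rm(b)} The operator $-\partial_\eta^2-W_0$ has a negative eigenvalue on $L^2(\R)$. Its second Neumann eigenvalue on $[-R,R]$ is at least $cR^{-2}$ for large $R$.
\end{lemma}

\begin{proof}
We solve with $V(0)=s$ and $V'(0)=0$. The solution is concave on $[0,1]$ and convex afterwards. The set of $s$ for which $V'$ becomes positive is open. It contains all very negative $s$, since then $V'(2)=e^s(2/3+o(1))$.

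The solution is global with $V'(\infty)<0$ if and only if, for some $\eta_0\ge1$,
$$V'(\eta_0)=-2m<0,\qquad e^{V(\eta_0)}\int_{\eta_0}^\infty\eta^2e^{-m(\eta-\eta_0)}d\eta<m.$$
This condition is also open. It holds with $\eta_0=1$ for large $s$, because rescaling and concavity give $V'\le-ce^{s/2}$ on $[1/2,1]$. The two open sets are disjoint, so some $s$ lies in neither. The corresponding solution is global, with $V'<0$ on $(0,\infty)$, $V'(\infty)=0$ and $V(\infty)=-\infty$.

For $\eta\ge2$, multiplying the equation by $V'$ and integrating to infinity gives $V'^2\ge2(\eta^2-1)e^V$. Hence $e^V\le C\eta^{-4}$. For large $C$, the function $-4\log\eta-C-V$ is negative at $\eta=2$ and convex where it is positive. Its derivative tends to zero, so it is never positive on $[2,\infty)$. Thus $e^V\asymp\je^{-4}$, and the derivative bounds follow from the equation.

On $(0,\infty)$ the function $\Theta=\eta-V'\asymp\eta$ satisfies
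$$-\Theta''-W_0\Theta=\eta(1+\eta^2)e^V,$$
and $\Theta'(R)>0$ for large $R$. Multiplying by $\phi^2/\Theta$, we obtain
\begin{equation}\label{pos1}
\int_{-R}^R(\phi'^2-W_0\phi^2)\ge c\int_{-R}^R\je^{-2}\phi^2\quad\mbox{if }\phi(0)=0.
\end{equation}
This bounds the second eigenvalue. Next, $\int_\R W_0=0$ and $W_0\not\equiv0$. Perturbing the constant $1$ and cutting it off far away, we find a compactly supported $\phi_0$ on which the quadratic form is negative. This proves (b).

Let $\phi$ be a bounded solution of $\phi''+W_0\phi=0$. Then $|\phi|$ is convex for $|\eta|>1$, so $\phi'\to0$ at infinity and $\phi$ has finite energy. If $\phi\not\equiv0$, the form is non-positive on the plane spanned by $\phi$ and $\phi_0$. This contradicts \eqref{pos1} as $R\to\infty$. Finally, outside a compact set $W_0=-q$, where $q\asymp\je^{-2}$ on $\R$. The equation $\phi''-q\phi=h$ has a unique bounded solution, with constants as barriers. The Fredholm alternative gives (a).
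\end{proof}

We define
$$\ve=\la/\sqrt{a(y)},\qquad u^*=V(x/\ve)-2\log(\la\ve),\qquad W^*=\ve^{-2}W_0(x/\ve).$$
Since $V$ is even, this makes sense also when $Z$ is one-sided. The function $u^*$ solves \eqref{fib} and is $\OO(1)$. For $r_1\le r\le r_0$ it equals $-4\log r+O(1)$. We now go through the previous sections in order.

\medskip
{\em The outer problem.} Take $\varpi=r^{-2}$, $\Phi_0=-4\log r$ and $\Psi=\psi$. Near $Z$ we have $\Delta\Phi_0=4\varpi+O(1/r)$, which has infinite integral. So $\Phi$ is constructed as before, with the same bounds on $\Delta\Phi+\alpha$ and $fe^\Phi$. We replace the boundary conditions in Lemmas \ref{outlin} and \ref{green} by the Dirichlet conditions $\phi=h_0$ and $G=u^*$ on $\Gamma$. The barriers $\Psi+C'$, $\Phi-m$ and $\Phi+m\Psi$ still apply. The same proofs give Lemma \ref{outlin}, and a solution $G$ with $G-\Phi=O(1)$ and $G=\OO(1)$.

\medskip
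{\em The matching.} In Lemma \ref{neck}, we replace the hypotheses on $q$, $\gamma$ and the mean by $r^2q\ge c$ and $d=0$ on $\Gamma$. Since $r^{1/2}$ is concave, the maximum principle on each normal segment gives
$$|d|\le\la^aL^C\Big(\la^{\mu/2}+(r/\la_0^{1-\mu})^{1/2}\Big).$$
So the conclusion is unchanged. With $\sigma=1/5$, relations \eqref{match}, \eqref{err1} and \eqref{model} follow as before.

\medskip
{\em Higher approximations.} In the proof of Proposition \ref{param} we use Lemma \ref{oned}(a) in place of $P_B$, impose $\phi_2=0$ on $\Gamma$, and take $\zeta=0$. Proposition \ref{higher} is unchanged.

\medskip
{\em Resonance.} The bounds \eqref{W} still hold. Lemma \ref{oned}(b), with $R=r_1/\ve\asymp L^2$, replaces the eigenvalue bounds of Lemma \ref{planar}(b). The decay and convergence of the first eigenfunction are proved as there, with $-E_0$ and $\xi_0$ now referring to $-\partial_\eta^2-W_0$. In Step 3 of Lemma \ref{speed} we have the exact identity $-\la\partial_\la W^*=\ve^{-2}(2W_0+\eta W_0')$. Thus that step applies with $W_0$ in place of $e^U$, and Proposition \ref{gap} holds.

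\medskip
The contraction of Section \ref{s7} now gives solutions $u_\la=v_1+o(1)$ for $\la\in\Lambda$. They are bounded away from $Z$, and on $Z$ they equal $V(0)-2\log(\la\ve)+o(1)$, which is \eqref{height}. This completes the proof of Theorem \ref{large}. These solutions differ from $\underline u_\la$ for small $\la\in\Lambda$. Together with Section \ref{s2}, this proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{ACS} D. Angella, S. Calamai, C. Spotti, {\em On the Chern--Yamabe problem}, Math. Res. Lett. 24 (2017), 645--677.

\bibitem{BGS} F. Borer, L. Galimberti, M. Struwe, {\em ``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus}, Comment. Math. Helv. 90 (2015), 407--428.

\bibitem{DR} M. del Pino, C. Rom\'an, {\em Large conformal metrics with prescribed sign-changing Gauss curvature}, Calc. Var. Partial Differential Equations 54 (2015), 763--789.

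\bibitem{DL} W. Ding, J. Liu, {\em A note on the problem of prescribing Gaussian curvature on surfaces}, Trans. Amer. Math. Soc. 347 (1995), 1059--1066.

\bibitem{KW} J. Kazdan, F. Warner, {\em Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{MaM} F. Mahmoudi, A. Malchiodi, {\em Concentration on minimal submanifolds for a singularly perturbed Neumann problem}, Adv. Math. 209 (2007), 460--525.

\bibitem{MM} A. Malchiodi, M. Montenegro, {\em Multidimensional boundary layers for a singularly perturbed Neumann problem}, Duke Math. J. 124 (2004), 105--143.

\bibitem{MZ} M. Mayer, C. Zhu, {\em Prescribing scalar curvatures: on the negative Yamabe case}, arXiv:2302.02435.

\bibitem{PR} A. Pistoia, C. Rom\'an, {\em Large conformal metrics with prescribed scalar curvature}, J. Differential Equations 263 (2017), 5902--5938.

\bibitem{S} R. Schaaf, {\em Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry}, Adv. Differential Equations 5 (2000), 1201--1220.

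\bibitem{Y1} W. Yu, {\em Prescribed Chern scalar curvatures on compact Hermitian manifolds with negative Gauduchon degree}, arXiv:2208.08691.

\bibitem{Y2} W. Yu, {\em The Kazdan--Warner problem on compact K\"ahler surfaces}, arXiv:2403.07698.

\bibitem{Y3} W. Yu, {\em Prescribed Chern scalar curvature on compact Hermitian manifolds with negative Gauduchon degree II}, arXiv:2610.15326.

\end{thebibliography}

\end{document}
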